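\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\SSS}{\mathfrak{S}}
\newcommand{\AAA}{\mathfrak{A}}
\newcommand{\mumu}{{\boldsymbol{\mu}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}

\def \ge {\geqslant}
\def \le {\leqslant}


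\title[Jordan constants of del Pezzo surfaces without points]{Jordan constants of del Pezzo surfaces without points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the sharp bounds, due to Shramov and Vikulova,
for Jordan constants of automorphism groups of del Pezzo surfaces
without rational points in characteristic zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An automorphism of a variety can force the variety to have a rational point, for instance
when it has a single fixed point. So one expects a variety without rational points to have few
symmetries. The following invariant allows one to test this expectation
even when the automorphism group is infinite.

\begin{definition}[{see \cite[Definition~2.1]{Popov}}]
The \emph{Jordan constant} $J(\Gamma)$ of a group $\Gamma$ is the supremum,
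over all finite subgroups $G\subset\Gamma$, of the smallest index of a normal
abelian subgroup of~$G$.
\end{definition}

Over an algebraically closed field of characteristic zero, the plane Cremona group has Jordan
constant $7200$, see \cite[Theorem~1.9]{Yasinsky}. For two classes
of surfaces without points, Shramov obtained a much smaller value.

\begin{theorem}[{\cite[Theorem~1.2(ii)]{Shramov-SB}, \cite[Theorem~1.4]{Shramov-Cubics}}]
In characteristic zero, the birational automorphism group of a del Pezzo surface of degree
$9$ or $3$ without rational points has Jordan constant at most~$3$.
\end{theorem}

In degrees $1$, $5$, and $7$ a rational point always exists.
Shramov and Vikulova treated automorphism groups in the four remaining degrees.
The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem~1.7]{SV}}]\label{theorem:main}
Consider a del Pezzo surface $S$ of degree $d$ over a field $\KK$ of characteristic zero
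with $S(\KK)=\varnothing$. Then
\begin{itemize}
\item[(i)] $J(\Aut(S))\le 168$ for $d=2$;
\item[(ii)] $J(\Aut(S))\le 2$ for $d=4$;
\item[(iii)] $J(\Aut(S))\le 4$ for $d=6$;
\item[(iv)] $J(\Aut(S))\le 7200$ for $d=8$.
\end{itemize}
In all four cases, equality holds for some $\KK$ and~$S$.
\end{theorem}

Most of the work in \cite{SV} concerns degrees $4$ and $6$.
In degree $4$, the proof there uses the sixteen lines, conjugacy classes and centralizers in
the Weyl group $W(\mathrm{D}_5)$, a local study of fixed points on blow ups, and the classification of
automorphism groups over~$\bar{\KK}$. We use only linear algebra of the two quadratic equations
of~$S$. In particular, an automorphism of order $3$ or $5$ has a linear lift
whose fixed vectors satisfy both equations.
In degree $6$, the proof in \cite{SV} uses Brauer classes of conics and Severi--Brauer surfaces, and points
on singular and weak quartic del Pezzo surfaces. We replace this by a count of fixed points on a torus.

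We also do without two results quoted in \cite{SV}. The first is the above theorem on the Cremona group,
which is used there in degree~$8$. The second is Vikulova's example \cite{Vikulova} in degree~$2$,
which rests on a computation modulo~$64$. We keep her idea of taking a double plane
branched over the Klein quartic and working $2$-adically, but choose another twist, for which
reduction modulo $2$ is enough.

\begin{remark}
Several ingredients are not new. Examples~\ref{example:dP4}, \ref{example:dP6},
and~\ref{example:dP8} are taken from \cite{SV}, and the upper bounds in degrees $2$ and $8$ are proved by standard
arguments. The reduction of the Klein quartic modulo $2$ is described by Elkies \cite{Elkies}.
The action of automorphisms on the pencil of quadrics is a classical tool, see \cite[\S8.6.4]{Dolgachev},
and see \cite{Smith} for quartic del Pezzo surfaces over non-closed fields.
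It is well known that a sextic del Pezzo surface contains a torsor under a torus
(see e.g.~\cite{Blunk}), and that points of coprime degrees on such a torsor yield a rational point
(cf.~\cite{Coray}). Fixed points of automorphisms of sextic del Pezzo surfaces were used to
produce points of small degree in \cite{Shramov-SB}.
\end{remark}

Among later works, Kurz and Yasinsky \cite[Theorem~4.1]{KY} use explicit cocycles to compute
automorphism groups of non-rational sextic del Pezzo surfaces of Picard rank~$1$.
Shramov, Trepalin, and Vikulova \cite{STV} apply Theorem~\ref{theorem:main} to birational
automorphism groups.

\smallskip
Section~\ref{section:preliminaries} lists the classical facts on which we rely.
Sections~\ref{section:dP2}--\ref{section:dP8} treat one degree each, giving first the bound and
then an example. The pieces are assembled in Section~\ref{section:results}.

\smallskip
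\textbf{Notation and conventions.}
Throughout, $\KK$ is a field of characteristic zero with algebraic closure~$\bar{\KK}$, and
the Galois group means $\Gal(\bar{\KK}/\KK)$. For a variety $X$ over~$\KK$,
the group $\Aut(X)$ consists of automorphisms defined over~$\KK$, so its action on $X(\bar{\KK})$
commutes with the Galois action. The symbols $\mumu_n$, $\SSS_n$, and $\AAA_n$ stand for
cyclic, symmetric, and alternating groups.

\section{Preliminaries}
\label{section:preliminaries}

If a group $\Gamma$ has a normal abelian subgroup $A$ of index $n$, then $J(\Gamma)\le n$,
as one sees by intersecting finite subgroups with~$A$. Also, $J(G)\le J(\Gamma)$ for
every subgroup $G\subset\Gamma$. We use both observations without further mention.

We need the standard models of del Pezzo surfaces.

\begin{theorem}[{see \cite[Chapter~8]{Dolgachev}}]\label{theorem:models}
Let $X$ be a del Pezzo surface of degree $d$ over~$\bar{\KK}$.
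\begin{itemize}
\item[(i)] For $d=2$, the anticanonical map of $X$ is a double cover of $\PP^2$ branched over a smooth quartic.
Every such double cover is a del Pezzo surface of degree~$2$.

\item[(ii)] For $d=4$, the anticanonical map embeds $X$ into $\PP^4$ as a complete intersection, given in suitable
coordinates by
\begin{equation}\label{eq:diagonal}
\sum_{j=0}^4 x_j^2=\sum_{j=0}^4\lambda_jx_j^2=0
\end{equation}
with pairwise distinct $\lambda_j$. Every such intersection is a del Pezzo surface of degree~$4$.

\item[(iii)] For $d=6$, the surface $X$ is the blow up of the three coordinate points of~$\PP^2$.
Its $(-1)$-curves form a hexagon with complement $T=(\bar{\KK}^*)^2$, and
$\Aut(X)=T\rtimes D$. Here $T$ acts by translations, while $D\subset\GL_2(\ZZ)$ acts by
monomial maps and is identified with the symmetry group of the hexagon, of order~$12$.

\item[(iv)] For $d=8$, the surface $X$ is $\PP^1\times\PP^1$ or the blow up of one point of~$\PP^2$.
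\end{itemize}
\end{theorem}

We also need three classical facts about finite groups acting on curves.

\begin{theorem}[Klein, Hurwitz]\label{theorem:curves}
\leavevmode
\begin{itemize}
\item[(i)] A finite subgroup of $\PGL_2(\bar{\KK})$ is cyclic, dihedral, or of order at most~$60$.
If it fixes a point of $\PP^1$, it is cyclic.

\item[(ii)] A smooth projective curve of genus $g\ge 2$ over $\bar{\KK}$ has at most $84(g-1)$ automorphisms.

\item[(iii)] The simple group $\GL_3(\FF_2)$ of order $168$ has a faithful three-dimensional representation
over $\QQ(\sqrt{-7})$ with an invariant quartic form defining a smooth plane curve
\textup{(}see \cite[\S1]{Elkies}\textup{)}.
\end{itemize}
\end{theorem}

The last fact is well known, but we include its proof.

\begin{lemma}\label{lemma:torus}
Let $U$ be a variety over $\KK$ such that $U_{\bar{\KK}}$ is isomorphic to a torus.
If $U(\bar{\KK})$ contains two finite Galois invariant subsets of coprime cardinalities,
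then $U(\KK)\neq\varnothing$.
\end{lemma}

\begin{proof}
A suitable integer combination of the two subsets is a Galois invariant cycle
$\sum n_jP_j$ with $\sum n_j=1$. Identify $U_{\bar{\KK}}$ with a torus, and put $P=\prod P_j^{n_j}$.
Every invertible regular function $u$ on $U_{\bar{\KK}}$ is a constant times a character.
Since $\sum n_j=1$, it satisfies
$$
u(P)=\prod u(P_j)^{n_j}.
$$
These equalities determine $P$, and they do not involve the chosen identification.
Hence $P$ is Galois invariant.
\end{proof}

\section{Del Pezzo surfaces of degree $2$}
\label{section:dP2}

In degree $2$ the bound holds whether or not the surface has a point.

\begin{lemma}\label{lemma:dP2}
Every del Pezzo surface $S$ of degree $2$ over $\KK$ satisfies $J(\Aut(S))\le 168$.
\end{lemma}

\begin{proof}
The group $\Aut(S)$ acts on the branch quartic of the anticanonical double cover.
A projective transformation fixing this quartic pointwise is trivial, so the kernel of the action is generated by
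the covering involution. The quartic has genus~$3$, so this kernel has index at most $168$
by Theorem~\ref{theorem:curves}(ii).
\end{proof}

Equality occurs over the field of $2$-adic numbers.

\begin{example}[{cf. \cite{Vikulova}, \cite{Elkies}}]\label{example:dP2}
Since $-7\equiv 1\pmod 8$, the field $\QQ_2$ contains $\sqrt{-7}$. So
Theorem~\ref{theorem:curves}(iii) provides a simple group $G\subset\GL_3(\QQ_2)$ of order $168$ and a
$G$-invariant form $f(x,y,z)$ defining a smooth quartic. Choosing a basis of a $G$-invariant lattice and rescaling $f$,
we may assume that $G\subset\GL_3(\ZZ_2)$, and that $f$ has coefficients in $\ZZ_2$ and non-zero
reduction $\bar{f}$ modulo~$2$. The kernel of $\GL_3(\ZZ_2)\to\GL_3(\FF_2)$ is a pro-$2$-group, so
$G$ maps to $\GL_3(\FF_2)$ injectively, hence bijectively. Thus $\bar{f}$ is invariant under~$\GL_3(\FF_2)$.

We claim that $\bar{f}$ has no zeros in $\PP^2(\FF_2)$. Otherwise it vanishes at all seven points, because
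they form a single orbit. Then
$$
\bar{f}(x,y,0)=xy(x+y)\,\ell(x,y),
$$
where the linear form $\ell$ is invariant under $\GL_2(\FF_2)$, and therefore is zero.
So $\bar{f}$ is divisible by $z$, and by invariance it is divisible by all seven non-zero linear forms over~$\FF_2$.
This is impossible for a non-zero quartic.

Hence the value of $f$ at any non-zero vector of $\QQ_2^3$ is non-zero and has valuation divisible by~$4$.
It follows that the del Pezzo surface $S$ of degree $2$ given by
$$
w^2=2f(x,y,z)
$$
has no $\QQ_2$-points. The simple group $G$ acts faithfully on $S$ through the variables $x$, $y$, and~$z$,
so $J(\Aut(S))\ge 168$.
\end{example}

\section{Del Pezzo surfaces of degree $4$}
\label{section:dP4}

Fix a del Pezzo surface $S$ of degree $4$ over $\KK$.
The group $\Aut(S)$ acts linearly on the five-dimensional $\KK$-vector space $V=H^0(S,-K_S)^\vee$.
The surface $S\subset\PP(V)$ is cut out by the two-dimensional space $W$ of quadratic forms vanishing on it,
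and an automorphism $g$ acts on $W$ by $g^*q=q\circ g$.

By \eqref{eq:diagonal}, the pencil $\PP(W)$ contains exactly five singular quadrics over~$\bar{\KK}$.
They are cones whose \emph{vertices} $P_0,\ldots,P_4$ are the coordinate points.
The action on the vertices gives an exact sequence
$$
1\to H\to\Aut(S)\to F\to 1,\qquad F\subset\SSS_5.
$$
An automorphism of $\PP^1$ with five fixed points is trivial, so $H$ is also the kernel of the action on the pencil.
Thus $F$ acts faithfully on the pencil. An element of $H$ is diagonal in the coordinates~\eqref{eq:diagonal}
and preserves the quadric $\sum x_j^2=0$, so as a projective transformation it is a sign change $x_j\mapsto\pm x_j$.
In particular, $H$ is a finite abelian $2$-group.

We begin with two ways to find a point on $S$.

\begin{lemma}\label{lemma:odd}
If an odd prime $p$ divides $|F|$, then $S(\KK)\neq\varnothing$.
\end{lemma}

\begin{proof}
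Choose $g\in\Aut(S)\subset\GL(V)$ of order $p$, and note that $g\notin H$.
The determinant $\delta$ of $g^*$ on $W$ lies in $\KK$ and satisfies $\delta^p=1$.
Multiplying the operator $g$ by a scalar $t$ multiplies $\delta$ by~$t^4$.
Since $p$ is odd, some power $t$ of $\delta$ satisfies $t^4\delta=1$.
After this rescaling we have $g^p=1$ and $\delta=1$.
Now $g^*$ is a non-trivial element of finite order in $\operatorname{SL}(W)$, and $\dim W=2$,
so $1$ is not an eigenvalue of $g^*$ on~$W$. Hence every form in $W$ can be written as $g^*q-q$ with $q\in W$.

On the other hand, $g$ moves some vertex, whose orbit then consists of $p$ vertices.
If $e\in V\otimes\bar{\KK}$ represents this vertex, then $e+ge+\ldots+g^{p-1}e$ is a non-zero fixed vector.
So the operator $g-1$ is degenerate, and there is a non-zero $v\in V$ with $gv=v$. Since
$$
(g^*q-q)(v)=q(gv)-q(v)=0,
$$
all forms in $W$ vanish at $v$.
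\end{proof}

\begin{lemma}\label{lemma:four}
If $F$ contains a $4$-cycle and all the vertices are defined over~$\KK$, then $S(\KK)\neq\varnothing$.
\end{lemma}

\begin{proof}
We may assume that $g\in\Aut(S)$ acts on the vertices as the cycle $(P_0P_1P_2P_3)$.
Choose $e_0,e_4\in V$ representing $P_0$ and $P_4$, rescale the operator $g$ so that $ge_4=e_4$,
and put $e_j=g^je_0$ for $j=1,2,3$. In the basis $e_0,\ldots,e_4$ all forms in $W$ are diagonal.
We have $ge_3=\varepsilon e_0$, and $\varepsilon=\pm1$ because
$g^4=\operatorname{diag}(\varepsilon,\varepsilon,\varepsilon,\varepsilon,1)$ represents an element of~$H$.
Composing $g$ with the sign change of $x_0$ if necessary, we may assume that $\varepsilon=1$.

The linear function $q\mapsto q(e_4)$ on $W$ is $g^*$-invariant, and it is non-zero since $P_4\notin S$.
So one eigenvalue of $g^*$ on $W$ equals $1$, and therefore the other eigenvalue $i$ lies in~$\KK$.
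As $g$ acts on the pencil with order $4$, we have $i^2=-1$.
The corresponding eigenvectors span $W$ and have the form
$$
a(x_0^2+x_1^2+x_2^2+x_3^2)+bx_4^2,\qquad c(x_0^2+ix_1^2-x_2^2-ix_3^2).
$$
Both vanish at the $\KK$-point $(1:i:1:i:0)$.
\end{proof}

The bound follows from these two lemmas.

\begin{lemma}\label{lemma:dP4}
If $S(\KK)=\varnothing$, then $\Aut(S)$ has an abelian subgroup of index at most~$2$.
In particular, $J(\Aut(S))\le 2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:odd}, $F$ is a $2$-group. So it fixes one of the five singular quadrics of the pencil,
and is cyclic by Theorem~\ref{theorem:curves}(i). If $|F|\le 2$, then $H$ is the required subgroup.

Otherwise $F$ is generated by a $4$-cycle $\tau$. By Lemma~\ref{lemma:four}, the image of the Galois group in $\SSS_5$
is non-trivial. This image lies in the centralizer of $\tau$, which is $\langle\tau\rangle$, and so it contains~$\tau^2$.
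An element $h\in H$ is determined by the unordered partition of the vertices according to its signs:
two vertices are in the same part if and only if $h$ fixes the line through them pointwise.
Since $h$ is defined over $\KK$, this partition is Galois invariant, and hence $\tau^2$-invariant.
Therefore, a preimage $g\in\Aut(S)$ of $\tau^2$ commutes with every $h\in H$.
The subgroup generated by $H$ and $g$ is abelian and has index~$2$.
\end{proof}

Equality occurs over the real numbers.

\begin{example}[{\cite[Example~3.10]{SV}}]\label{example:dP4}
Define $S$ over $\RR$ by equations~\eqref{eq:diagonal} with
$$
(\lambda_0,\ldots,\lambda_4)=(1,-1,2,-2,0).
$$
The first equation shows that $S(\RR)=\varnothing$. The permutation $(x_0x_1)(x_2x_3)$ preserves $S$ and conjugates
the sign change of $x_0$ to that of~$x_1$. So the finite group $\Aut(S)$ is not abelian, and $J(\Aut(S))\ge 2$.
\end{example}

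\section{Del Pezzo surfaces of degree $6$}
\label{section:dP6}

In degree $6$ we look for points in the complement of the $(-1)$-curves.

\begin{lemma}\label{lemma:dP6}
Every del Pezzo surface $S$ of degree $6$ over $\KK$ with $S(\KK)=\varnothing$ satisfies $J(\Aut(S))\le 4$.
\end{lemma}

\begin{proof}
We use the notation of Theorem~\ref{theorem:models}(iii).
The complement $U$ of the hexagon is defined over $\KK$, and $U(\bar{\KK})$ is identified with~$T$.
Let $\Xi$ and $\Gamma$ be the images in $D$ of $\Aut(S)$ and of the Galois group, respectively;
they commute with each other. The kernel of $\Aut(S)\to\Xi$ is abelian, so it suffices to show that $|\Xi|\le 4$.

Let $g\in\Aut(S)$ have image $M\in\GL_2(\ZZ)$ of order $6$ or $3$.
The characteristic polynomial of $M$ is $\lambda^2-\lambda+1$ or $\lambda^2+\lambda+1$, so
$\det(1-M)$ equals $1$ or $3$, respectively. Since $g$ acts on $T$ by $P\mapsto t\cdot M(P)$ for some $t\in T$,
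its fixed points in $T$ form the fiber over $t$ of the isogeny $1-M$. Thus $g$ has exactly one fixed point in $U(\bar{\KK})$ in the
first case, and exactly three in the second. These points form a Galois invariant set.
As $S(\KK)=\varnothing$, the group $\Xi$ has no elements of order~$6$.

Assume that $|\Xi|>4$. Then $\Xi\cong\SSS_3$, so $\Xi$ contains a rotation of order $3$ and a reflection of the hexagon.
The rotation gives a Galois invariant subset of $U(\bar{\KK})$ of cardinality~$3$.
The centralizer of the reflection in $D$ has order $4$ and contains~$\Gamma$.
So all the $(-1)$-curves are defined over a Galois extension $\LL$ of $\KK$ of degree dividing~$4$.
The total transform of a coordinate line of $\PP^2$ is a sum of three of these curves, so its linear system
defines a birational morphism $S_{\LL}\to\PP^2_{\LL}$. Hence $U$ has an $\LL$-point,
and the cardinality of its Galois orbit divides~$4$.
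By Lemma~\ref{lemma:torus} we get $U(\KK)\neq\varnothing$, a contradiction.
\end{proof}

Again, equality occurs over the real numbers.

\begin{example}[{\cite[Example~4.2]{SV}}]\label{example:dP6}
The real conic $C$ with equation $x^2+y^2+z^2=0$ has no real points, and the rotation group
$\operatorname{SO}_3(\RR)$ acts on it faithfully. Let $r$ be a rotation of order $5$ about the $z$-axis, and let $s$ be the
rotation of order $2$ about the $y$-axis, so that $srs=r^{-1}$. The conjugate points
$P_\pm=(1:\pm\sqrt{-1}:0)$ of $C(\CC)$ are fixed by $r$ and interchanged by~$s$.
Blow up the pair of points $(P_+,P_+)$ and $(P_-,P_-)$ on $C\times C$. They do not lie on a common fiber of either
projection, so we obtain a real del Pezzo surface $S$ of degree $6$ with $S(\RR)=\varnothing$.

The automorphisms $(r,1)$, $(1,r)$, $(s,s)$, and the interchange of the factors lift to~$S$.
They generate a group $\mumu_5^2\rtimes\mumu_2^2$, in which $\mumu_2^2$ acts faithfully on~$\mumu_5^2$.
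A normal subgroup of index less than $4$ in this group strictly contains $\mumu_5^2$, and so is not abelian.
Hence $J(\Aut(S))\ge 4$.
\end{example}

\section{Del Pezzo surfaces of degree $8$}
\label{section:dP8}

In degree $8$ the bound comes from the finite subgroups of $\PGL_2(\bar{\KK})$.

\begin{lemma}\label{lemma:dP8}
Every del Pezzo surface $S$ of degree $8$ over $\KK$ with $S(\KK)=\varnothing$ satisfies $J(\Aut(S))\le 7200$.
\end{lemma}

\begin{proof}
If $S_{\bar{\KK}}$ were a blow up of $\PP^2$, its unique $(-1)$-curve would be defined over~$\KK$. This curve is a line
in the anticanonical embedding, so it would have a $\KK$-point. Thus $S_{\bar{\KK}}\cong\PP^1\times\PP^1$, and
$$
\Aut(S)\subset\big(\PGL_2(\bar{\KK})\times\PGL_2(\bar{\KK})\big)\rtimes\mumu_2.
$$
Let $G\subset\Aut(S)$ be a finite subgroup. Let $G_0\subset G$ be the subgroup of index at most $2$ preserving
each ruling, and let $G_1,G_2\subset\PGL_2(\bar{\KK})$ be the two projections of~$G_0$.
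If $|G_j|\le 60$, let $A_j$ be trivial. Otherwise $G_j$ is cyclic or dihedral by Theorem~\ref{theorem:curves}(i),
and we let $A_j$ be its unique cyclic subgroup of largest order. In both cases $[G_j:A_j]\le 60$.

Conjugation by an element of $G$ preserves $G_1\times G_2$, and either preserves or interchanges its two factors.
The definition of $A_j$ is invariant under group isomorphisms, so $G$ normalizes $A_1\times A_2$.
Therefore, $G_0\cap(A_1\times A_2)$ is a normal abelian subgroup of $G$ of index at most $2\cdot 60^2=7200$.
\end{proof}

The conic used in degree $6$ also gives equality here.

\begin{example}[{\cite[Example~5.2]{SV}}]\label{example:dP8}
Take $S=C\times C$, with $C$ as in Example~\ref{example:dP6}, so that $S(\RR)=\varnothing$.
Since $\operatorname{SO}_3(\RR)$ contains the icosahedral group $\AAA_5$, the group $\Aut(S)$ contains
$G=(\AAA_5\times\AAA_5)\rtimes\mumu_2$, where $\mumu_2$ interchanges the factors.
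A normal abelian subgroup of $G$ meets $\AAA_5\times\AAA_5$ trivially, hence centralizes it, and hence is trivial.
So $J(\Aut(S))\ge |G|=7200$.
\end{example}

\section{Proof of the main result}
\label{section:results}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Assertions (i)--(iv) are Lemmas~\ref{lemma:dP2}, \ref{lemma:dP4}, \ref{lemma:dP6}, and~\ref{lemma:dP8}.
The surfaces in Examples~\ref{example:dP2}, \ref{example:dP4}, \ref{example:dP6}, and~\ref{example:dP8}
have no rational points and satisfy the opposite inequalities.
So equality holds over $\QQ_2$ for $d=2$, and over $\RR$ for $d=4$, $6$, and~$8$.
\end{proof}

\end{document}
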